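\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\CN}{\mathcal N}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral collapse in the two-photon Dicke model]
{On the levels that survive the spectral collapse in the two-photon Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-photon Dicke Hamiltonian describes $N$ qubits of frequency
$\epsilon$ coupled quadratically to an oscillator of frequency $\omega$.
At a critical coupling its discrete spectrum collapses onto a half-line,
but some levels remain below it. We count these levels for every $N$.

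Their number is finite if and only if $\g=N\epsilon/\omega\le1$. For
$\g\le1$ it is given by an elliptic integral, up to a logarithmic error
which is uniform in $N$ and $\g$. In particular, it is asymptotic to
$\sqrt{N/2}$ at $\g=1$. The proof reduces the problem to a finite Jacobi
matrix. For $\g>1$ we find the rate at which the levels accumulate.
\end{abstract}
\maketitle

\section{Introduction}

The two-photon Dicke Hamiltonian is the operator
\begin{equation}\label{H}
H=\omega\,a^*a+\frac{\epsilon}{2}\sum_{k=1}^N\sigma_k^z
+g\sum_{k=1}^N\sigma_k^x\,(a^2+a^{*2})
\end{equation}
in $L^2(\R)\otimes(\mathbb C^2)^{\otimes N}$. Here $a=(x+ip)/\sqrt2$,
$p=-i\,d/dx$, the $\sigma_k^x,\sigma_k^z$ are Pauli matrices,
$\omega,\epsilon>0$ and $g\ge0$. Up to a factor, $H$ depends only on $N$
and on
\[
\a=2Ng/\omega,\qquad \g=N\epsilon/\omega .
\]
For $\a<1$ the spectrum is discrete, and for $\a>1$ the operator is
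unbounded below. As $\a\nearrow1$, every level either tends to
$-\omega/2$ or tends to an eigenvalue of the limit operator lying below
$-\omega/2$. This phenomenon is called the \emph{spectral collapse}, see
\cite{nll,f15,dxbc}. The problem treated here is to find how many levels
survive it. We denote this number, counted with multiplicity, by
$\CN(N,\g)$.

For one qubit the problem has been studied in detail, see
\cite{ch,br,lbc}. At $\a=1$ it reduces to a scalar Schr\"odinger equation
with an inverse square tail. The number of levels is finite or infinite
according to the strength of this tail, and in the second case they
accumulate geometrically. We claim no novelty for these facts. For
several qubits, the position of the collapse point and numerical spectra
can be found in \cite{f15,f18}. Lo \cite{lo} reduced the cases $N=2,3$ to
equations with non-local potentials. To our knowledge, neither a sharp
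finiteness criterion nor a formula for the number of levels was known for
$N\ge2$.

We prove that, for every $N$,
\begin{equation}\label{crit}
\CN(N,\g)<\infty\quad\Longleftrightarrow\quad\g\le1 .
\end{equation}
Thus at resonance, $\epsilon=\omega$, one level survives for one qubit,
and infinitely many survive for two or more. For $0<\g\le1$ put
\begin{equation}\label{Phi}
\Phi(N,\g)=\frac{\sqrt{2N}}{\pi}\int_0^{\pi/2}
\bigl(1-\tau\sin^2\varphi\bigr)_+^{1/2}\,d\varphi,
\qquad \tau=N(\g^{-1}-1).
\end{equation}
The main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{est}
|\CN(N,\g)-\Phi(N,\g)|\le C\log\bigl(2+\Phi(N,\g)\bigr)
\end{equation}
with an absolute constant $C$. Its two extreme cases are
\begin{gather}
\CN(N,1)=\sqrt{N/2}+O(\log N),\qquad N\to\infty,\notag\\
\CN(N,\g)\sim\frac1{2\sqrt{2(1-\g)}},\qquad
\g\nearrow1,\quad N(1-\g)\to\infty.\label{coul}
\end{gather}
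The case $\g>1$ is described in Theorem \ref{super}. In section 6 we
extend \eqref{crit} to non-identical qubits.

In section 3 we project each component of a vector onto the line on which
its basic inequality becomes an equality, and so obtain a Jacobi matrix.
This form of the Birman--Schwinger reduction was used by Solomyak
\cite{sol} for Smilansky's model. There the reduction is exact. Here it
leaves an error, and the two components which carry the continuous
spectrum have to be removed first.

For a self-adjoint operator $T$ we write $\CN_+(t;T)$ and $\CN_-(t;T)$
for the total multiplicity of its spectrum in $(t,\infty)$ and in
$(-\infty,t)$. The \emph{index} $\ind q$ of a quadratic form $q$ is the
largest dimension of a subspace on which $q$ is negative definite. By the
variational principle, $\CN_-(0;T)$ is the index of the form of a lower
semibounded $T$. Imposing one linear condition lowers the index by at
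most one, and $\ind(q_1+q_2)\le\ind q_1+\ind q_2$.

\section{The quadratic form $\ell_\a$}

Let $S^x=\frac12\sum\sigma_k^x$ and $S^z=\frac12\sum\sigma^z_k$. Since
$a^2+a^{*2}=x^2-p^2$, we have
\[
L_\a:=\frac N\omega\Bigl(H+\frac\omega2\Bigr)
=\Bigl(\frac N2-\a S^x\Bigr)p^2+\Bigl(\frac N2+\a S^x\Bigr)x^2+\g S^z .
\]
For $0\le\a\le1$ this is a direct sum $D_\a$ of non-negative scalar
operators plus the bounded operator $\g S^z$. This defines $L_\a$ as a
self-adjoint operator, and $\CN(N,\g)=\CN_-(0;L_1)$.

The space $(\mathbb C^2)^{\otimes N}$ splits into multiplets of spin
$N/2-r$, where $r=0,\dots,\lfloor N/2\rfloor$. The multiplet with $r=0$
occurs once. In each multiplet we number the eigenvectors of $S^x$ by
$n=N/2-S^x$, so that $r\le n\le N-r$. With a suitable choice of phases,
the form of $L_\a$ on the multiplet is
\begin{equation}\label{form}
\ell_\a[\psi]=\sum_{n=r}^{N-r}h_n[\psi_n]
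-\g\sum_{n=r+1}^{N-r}c_n\re(\psi_n,\psi_{n-1}),
\end{equation}
where
\begin{gather*}
h_n[u]=t_n\|u'\|^2+(N-t_n)\|xu\|^2,\qquad t_n=\a n+(1-\a)N/2,\\
c_n=\sqrt{(n-r)(N-r-n+1)}.
\end{gather*}
This form is invariant under the map
$\Theta:\{\psi_n\}\mapsto\{\widehat\psi_{N-n}\}$, where $\widehat u$ is
the unitary Fourier transform of $u$. Note that
\begin{equation}\label{osc}
h_n[u]\ge\|u'\|^2+\|xu\|^2,\qquad 1\le n\le N-1 .
\end{equation}
For $\a=1$ and $1\le n\le N-1$, the form $h_n$ has the eigenvalues
$w_n,3w_n,\dots$ and the normalized ground state $\phi_n$, where
\[
w_n=\sqrt{n(N-n)},\qquad
\phi_n=(\Omega_n/\pi)^{1/4}e^{-\Omega_nx^2/2},\qquad
\Omega_n=\sqrt{(N-n)/n}.
\]

\begin{lem}\label{basic}
{\rm(i)} The essential spectrum of $L_1$ is $[0,\infty)$.

{\rm(ii)} As $\a\nearrow1$, the $k$-th eigenvalue of $L_\a$ tends to the
$k$-th negative eigenvalue of $L_1$ if $k\le\CN(N,\g)$, and to $0$
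otherwise.

{\rm(iii)} The multiplets with $r\ge1$ contribute to $\CN_-(0;L_\a)$ a
number which is bounded uniformly in $\a\in[0,1]$. They contribute
nothing if $\a=1$ and $\g\le1$.
\end{lem}

\begin{proof}
(i) The blocks of $D_1$ are $Nx^2$, $Np^2$ and harmonic oscillators. The
operator $S^z$ couples only neighbouring blocks, and
$(x^2+1)^{-1}(p^2+1)^{-1}$ is compact. Hence
$(D_1+1)^{-1}S^z(D_1+1)^{-1}$ is compact. So is the difference of the
resolvents of $L_1$ and $D_1$, and Weyl's theorem applies.

(ii) We have $\ell_\a=\a\ell_1+(1-\a)\ell_0$, and $\ell_0$ is bounded
below. Therefore the lower limit of the $k$-th min-max value of $\ell_\a$
is at least the $k$-th min-max value of $\ell_1$. For the upper limit,
use trial vectors from the Schwartz class, which is a form core for
$L_1$.

(iii) The first claim follows from \eqref{osc}. If $r\ge1$, then
$c_n^2\le(n-1)(N-n)\le w_nw_{n-1}$. For $\a=1$ the second sum in
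\eqref{form} is therefore at most
$\sum w_n\|\psi_n\|^2\le\sum h_n[\psi_n]$.
\end{proof}

From now on we work in the multiplet $r=0$, where $c_n=\sqrt{n(N-n+1)}$
and $c_1=c_N=\sqrt N$. Let $\mathcal D$ be the subspace of the domain of
$\ell_1$ on which
\[
\psi_1(0)=0,\qquad\widehat\psi_{N-1}(0)=0.
\]
For $N=1$ we impose only the first condition. The codimension of
$\mathcal D$ is $\min(N,2)$.

\begin{lem}\label{ends}
Let $\a=1$, $\g\le1$ and $\psi\in\mathcal D$. If $N\le2$, then
$\ell_1[\psi]\ge0$. If $N\ge3$, then
\begin{multline}\label{red}
\ell_1[\psi]\ge2w_1\|\psi_1\|^2+2w_{N-1}\|\psi_{N-1}\|^2
+\sum_{n=2}^{N-2}h_n[\psi_n]\\
-\g\sum_{n=2}^{N-1}c_n\re(\psi_n,\psi_{n-1}).
\end{multline}
\end{lem}

\begin{proof}
Completing the square at each point $x$, we get
\begin{equation}\label{sq}
N\|x\psi_0\|^2-\g\sqrt N\re(\psi_1,\psi_0)\ge-\tfrac14\|\psi_1/x\|^2 .
\end{equation}
By the symmetry $\Theta$, the terms containing $\psi_N$ are at least
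$-\frac14\|\widehat\psi_{N-1}/x\|^2$.

If $u(0)=0$ and $w\ge0$, then
\begin{equation}\label{hardy}
\|u'\|^2-\tfrac14\|u/x\|^2+w^2\|xu\|^2-2w\|u\|^2
=\Bigl\|u'-\Bigl(\frac1{2x}-wx\Bigr)u\Bigr\|^2\ge0,
\end{equation}
by integration by parts. For $w=0$ this is Hardy's inequality. Together
with \eqref{sq} it settles the case $N=1$. For $N=2$ we have
$h_1[\psi_1]=\|\psi_1'\|^2+\|\widehat\psi_1'\|^2$, and we apply Hardy's
inequality to each of these two terms. For $N\ge3$ we apply \eqref{hardy}
with $w=\sqrt{N-1}$ to $\psi_1$ and to $\widehat\psi_{N-1}$.
\end{proof}

\section{The function $\CN(N,\g)$ for $\g\le1$}

In this section $\a=1$. Let $N\ge3$. For $2\le n\le N-1$ put
\[
b_n=\frac{c_n}{\sqrt{w_nw_{n-1}}}
=\Bigl(\frac{n(N-n+1)}{(n-1)(N-n)}\Bigr)^{1/4}\in(1,\sqrt2\,].
\]
Since $b_n^2=\Omega_{n-1}/\Omega_n$, a Gaussian integration gives
$(\phi_n,\phi_{n-1})^2=2b_n/(b_n^2+1)$. Set
\begin{equation}\label{an}
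\begin{gathered}
a_n=b_n(\phi_n,\phi_{n-1})=\Bigl(\frac{2b_n^3}{b_n^2+1}\Bigr)^{1/2}\ge1,\\
d_n^2=1-(\phi_n,\phi_{n-1})^2=\frac{(b_n-1)^2}{b_n^2+1},
\end{gathered}
\end{equation}
with $d_n\ge0$, and let $d_1=d_N=0$. Let $J$ be the Jacobi matrix in
$\mathbb C^{N-1}$ with zero diagonal and with $J_{n,n-1}=J_{n-1,n}=a_n/2$.
Let $E=\diag(2d_n^2+2d_{n+1}^2)_{n=1}^{N-1}$.

\begin{thm}\label{bs}
Let $N\ge3$, $0<\g\le1$ and $s=1/\g$. Then
\[
\CN_+(s;J)\le\CN(N,\g)\le\CN_+(s;J+sE)+2 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{basic}(iii), $\CN(N,\g)$ is the index of $\ell_1$ on the
multiplet $r=0$. For $1\le n\le N-1$ write
\[
\sqrt{w_n}\,\psi_n=y_n\phi_n+v_n,\qquad y_n\in\mathbb C,\quad v_n\perp\phi_n .
\]
If $\psi_0$, $\psi_N$ and all $v_n$ vanish, then
$\ell_1[\psi]=\|y\|^2-\g(Jy,y)$. This gives the lower bound.

Now let $\psi\in\mathcal D$. The $n$-th diagonal term in \eqref{red} is
at least $|y_n|^2+2\|v_n\|^2$. For $n=1$ and $n=N-1$ this is immediate.
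For the other $n$ it holds because the second eigenvalue of $h_n$ is
$3w_n$.

The component of $\phi_n$ orthogonal to $\phi_{n-1}$ has norm $d_n$, and
the same is true with the two functions interchanged. Using
$\g b_n\le\sqrt2$, we get
\begin{align*}
&\g c_n\re(\psi_n,\psi_{n-1})-\g a_n\re(y_n\overline{y_{n-1}})\\
&\qquad\le\sqrt2\,d_n\bigl(|y_n|\,\|v_{n-1}\|+|y_{n-1}|\,\|v_n\|\bigr)
+\sqrt2\,\|v_n\|\,\|v_{n-1}\|\\
&\qquad\le2d_n^2\bigl(|y_n|^2+|y_{n-1}|^2\bigr)+\|v_n\|^2+\|v_{n-1}\|^2 .
\end{align*}
In the last step we used $\sqrt2\,\xi\zeta\le2\xi^2+\frac14\zeta^2$ and
$\sqrt2\,\xi\zeta\le\frac34(\xi^2+\zeta^2)$. After summation over $n$,
the terms with $v_n$ are absorbed by the diagonal terms. Hence
\[
\ell_1[\psi]\ge\|y\|^2-\g(Jy,y)-(Ey,y)=\g\bigl((s-J-sE)y,y\bigr),
\qquad\psi\in\mathcal D .
\]
If $\ell_1$ is negative definite on a subspace of $\mathcal D$, then the
map $\psi\mapsto y$ is injective there, and $s-J-sE$ is negative definite
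on the image. Since $\mathcal D$ has codimension two, the upper bound
follows.
\end{proof}

It remains to count the eigenvalues of these matrices. Put
\[
U_n=\frac1n+\frac1{N-n},\qquad 1\le n\le N-1 .
\]
Then $U_{n\pm1}=U_n+O(U_n^2)$ whenever both sides are defined, and
$b_n=1+U_n/4+O(U_n^2)$. By \eqref{an},
\begin{equation}\label{entries}
a_n=1+\tfrac14U_n+O(U_n^2),\qquad E_{nn}=O(U_n^2),
\end{equation}
with absolute constants. The following result is proved in section 4.

\begin{thm}\label{jac}
Let $T$ be a real symmetric Jacobi matrix in $\mathbb C^{N-1}$ with
$T_{n,n-1}=a_n/2$ and $T_{nn}=e_n$. Suppose that
\[
a_n\ge1,\qquad|a_n-1-U_n/4|\le KU_n^2,\qquad|e_n|\le KU_n^2 .
\]
Then for $1\le s\le\sqrt2$
\[
\bigl|\CN_+(s;T)-\Phi(N,1/s)\bigr|\le C(K)\log\bigl(2+\Phi(N,1/s)\bigr).
\]
\end{thm}

We can now prove the main result.

\begin{thm}\label{main}
Let $N\ge1$ and $0<\g\le1$. Then
\[
\min(N,2)\le\CN(N,\g)<\infty .
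\]
The first inequality is an equality if $N\le2$ or if $\g\le2^{-1/2}$.
The estimate \eqref{est} holds with an absolute constant $C$.
\end{thm}

\begin{proof}
Finiteness follows from Lemma \ref{ends} and Theorem \ref{bs}.

Let $N\ge2$. Choose a two-dimensional space $F$ of Schwartz vectors
$(\psi_1,\dots,\psi_{N-1})$ on which the map
$\psi\mapsto(\psi_1(0),\widehat\psi_{N-1}(0))$ is injective. For $\eta>0$,
complete each vector of $F$ by
\[
\psi_0=\frac{\g\,\psi_1}{2\sqrt N\,(x^2+\eta)},\qquad
\widehat\psi_N=\frac{\g\,\widehat\psi_{N-1}}{2\sqrt N\,(x^2+\eta)} .
\]
The terms of $\ell_1$ which contain $\psi_0$ or $\psi_N$ are then at most
\[
-\frac{\g^2}4\int\frac{|\psi_1|^2+|\widehat\psi_{N-1}|^2}{x^2+\eta}\,dx .
\]
As $\eta\to0$ this tends to $-\infty$, uniformly on the unit sphere of
$F$. The other terms do not depend on $\eta$. Hence $\CN(N,\g)\ge2$. For
$N=1$, the same choice of $\psi_0$ with one function $\psi_1$ such that
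$\psi_1(0)\ne0$ gives $\CN(1,\g)\ge1$.

If $N\le2$, then $\ell_1\ge0$ on $\mathcal D$ by Lemma \ref{ends}. If
$N\ge3$, then \eqref{red} and $b_n\le\sqrt2$ give
\[
\ell_1[\psi]\ge(1-\sqrt2\,\g)\sum_{n=1}^{N-1}w_n\|\psi_n\|^2,
\qquad\psi\in\mathcal D .
\]
This proves the claim about equality.

It follows from \eqref{Phi} that
\begin{equation}\label{size}
\Phi(N,\g)\asymp\min\bigl(N,(\g^{-1}-1)^{-1}\bigr)^{1/2}
\end{equation}
with absolute constants. So $\Phi$ is bounded if $N\le2$ or
$\g\le2^{-1/2}$, and \eqref{est} holds in these cases. In the remaining
case we combine Theorem \ref{bs} with Theorem \ref{jac}. By
\eqref{entries}, the latter applies both to $T=J$ and to $T=J+sE$.
\end{proof}

Formula \eqref{coul} follows from \eqref{est}, because the integral in
\eqref{Phi} is asymptotic to $\pi/(4\sqrt\tau)$ as $\tau\to\infty$.

\section{Proof of Theorem \ref{jac}}

Constants in this section depend only on $K$. We use the discrete
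oscillation theorem, see \cite[Chapter 4]{t}, in the following form. Let
$P_n>0$, and consider
\begin{equation}\label{q}
q[y]=\sum_{n=1}^{m+1}P_n|y_n-y_{n-1}|^2-\sum_{n=1}^mW_n|y_n|^2,
\qquad y_0=y_{m+1}=0 .
\end{equation}
Then $\ind q$ differs by at most one from the number of sign changes in
the sequence $y_1,\dots,y_{m+1}$ defined by $y_0=0$, $y_1=1$ and
\begin{equation}\label{rec}
z_n=P_n(y_n-y_{n-1}),\qquad z_{n+1}=z_n-W_ny_n .
\end{equation}

\begin{lem}\label{pru}
Let $k_1\ge\dots\ge k_m>0$ and $P_1\ge1$. Suppose that for $1\le n\le m$
there are numbers $U_n\in(0,2]$ such that
\[
U_n\le k_n\le K\sqrt{U_n},\qquad 1\le P_{n+1}\le1+KU_n,\qquad
|W_n-k_n^2|\le KU_n^2 .
\]
Then the form \eqref{q} satisfies
\[
\ind q=\frac1\pi\sum_{n=1}^mk_n
+O\Bigl(1+\sum_{n=1}^mU_n+\log\frac{k_1}{k_m}\Bigr).
\]
\end{lem}

\begin{proof}
We use Pr\"ufer's angle. Put $k_{m+1}=k_m$. By \eqref{rec}, the vector
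$(Y,z)=(k_ny_n,z_n)$ is carried into $(k_{n+1}y_{n+1},z_{n+1})$ by three
successive deformations:
\begin{align*}
&(Y,z)\mapsto(Y,z-tY),&&t\text{ from }0\text{ to }W_n/k_n,\\
&(Y,z)\mapsto(Y+tz,z),&&t\text{ from }0\text{ to }k_n/P_{n+1},\\
&(Y,z)\mapsto(e^{-t}Y,z),&&t\text{ from }0\text{ to }\log(k_n/k_{n+1}).
\end{align*}
Write $(Y,z)=R(\sin\theta,\cos\theta)$ with $\theta$ continuous. In the
three deformations, $d\theta/dt$ equals $\sin^2\theta$, $\cos^2\theta$
and $-\sin\theta\cos\theta$, respectively.

Both $W_n/k_n$ and $k_n/P_{n+1}$ are equal to $k_n+O(U_n)$, and so are
$O(k_n)$. The first two deformations together therefore change $\theta$
by $k_n+O(U_n+k_n^2)=k_n+O(U_n)$. The third changes it by at most
$\frac12\log(k_n/k_{n+1})$.

The coordinate $Y$ can change sign only during the second deformation,
and at most once. When it does, $\theta$ crosses a multiple of $\pi$
upwards. So the number of sign changes is $\pi^{-1}$ times the total
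increment of $\theta$, up to $O(1)$.
\end{proof}

We turn to Theorem \ref{jac}. Put $\mu=2(s-1)\in[0,1)$ and
$M=\min(N,1/\mu)$, with $1/0=\infty$. Set $a_1=a_N=1$ and $y_0=y_N=0$.
Then
\[
2\bigl((s-T)y,y\bigr)=\sum_{n=1}^Na_n|y_n-y_{n-1}|^2
-\sum_{n=1}^{N-1}W_n|y_n|^2,
\]
where
\[
W_n=a_n+a_{n+1}+2e_n-2s=Q_n+O(U_n^2),\qquad Q_n=\tfrac12U_n-\mu .
\]
The index of this form is $\CN_+(s;T)$. Impose the condition
$y_{\lfloor N/2\rfloor}=0$. The form splits into two parts, and its index
changes by at most one. The hypotheses are invariant under
$n\mapsto N-n$, up to a change of $K$. So it is enough to study the left
part.

There $U_n$ decreases and $1/n\le U_n\le2/n$. Consequently $W_n\le0$ and
$Q_n<0$ for $n\ge C/\mu$. After imposing at most one more zero, we may
discard these $n$, since their contribution to the form is non-negative.
We are left with a form \eqref{q} in which $m\le CM$. Put
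\[
k_n=\max\bigl((Q_n)_+^{1/2},\,U_n\bigr).
\]
This sequence is non-increasing, and
\[
k_n^2=(Q_n)_++O(U_n^2),\qquad k_n=(Q_n)_+^{1/2}+O(U_n).
\]

To bound the index from above, replace $W_n$ by $(W_n)_+$. To bound it
from below, keep only the initial segment on which $Q_n\ge0$. Lemma
\ref{pru} applies to both resulting forms. In both cases $\sum U_n$ and
the logarithm of the ratio of the extreme $k_n$ are $O(\log(2+M))$.
Adding the left and right parts, we obtain
\[
\CN_+(s;T)=\frac1\pi\sum_{n=1}^{N-1}(Q_n)_+^{1/2}+O\bigl(\log(2+M)\bigr).
\]
The summand is bounded and is monotone on each half of the range. So the
sum differs by $O(1)$ from
\[
\int_0^N\Bigl(\frac{N}{2\xi(N-\xi)}-\mu\Bigr)_+^{1/2}d\xi
=\sqrt{\frac N2}\int_0^\pi
\Bigl(1-\frac{N\mu}2\sin^2\varphi\Bigr)_+^{1/2}d\varphi ,
\]
where we substituted $\xi=N\sin^2(\varphi/2)$. The right-hand side equals
$\pi\Phi(N,1/s)$. Finally, $\Phi(N,1/s)\asymp\sqrt M$ by \eqref{size}.
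This completes the proof. \qed

\section{The case $\g>1$}

The next theorem describes both the accumulation of levels at the
collapse point and the approach to this point.

\begin{thm}\label{super}
Fix $N\ge1$ and $\g>1$. Let $\a\le1$, $\delta\ge0$ and
$\rho=\delta+\sqrt{1-\a}>0$. Then
\[
\CN_-(-\delta;L_\a)\sim\frac{\sqrt{\g^2-1}}{\pi}\,\log\frac1\rho,
\qquad\rho\to0 .
\]
In particular, $\CN(N,\g)=\infty$, and the eigenvalues
$E_1\le E_2\le\dots$ of $H$ below $-\omega/2$ at $\a=1$ satisfy
\[
\log|E_k+\omega/2|\sim-\frac{\pi k}{\sqrt{\g^2-1}},\qquad k\to\infty .
\]
\end{thm}

\begin{proof}
By Lemma \ref{basic}(iii), it is enough to find the index of
$\ell_\a[\psi]+\delta\|\psi\|^2$ on the multiplet $r=0$. We use a
standard fact about Euler's equation. For $\kappa>1/4$ and $0<A<B$,
\begin{equation}\label{euler}
\ind\int_A^B\Bigl(|u'|^2-\frac{\kappa|u|^2}{x^2}\Bigr)dx
=\frac{\sqrt{\kappa-1/4}}{\pi}\log\frac BA+O(1),
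\end{equation}
with Dirichlet or with free ends. It follows from the substitution
$u(x)=\sqrt x\,v(\log x)$.

Put $\beta=(1-\a)/2\le\rho^2/2$, so that $t_0=N\beta$ and
$t_1=1+(N-2)\beta$. Fix a small $\eta>0$. Constants below may depend on
$N$ and $\g$, and in the upper bound also on $\eta$.

\emph{Upper bound.} Let $\beta\le\eta$. Since
$\beta p^2+\eta(1-\beta)x^2\ge\sqrt{\eta\beta(1-\beta)}$, there is $c>0$
such that
\begin{equation}\label{h0}
h_0[u]+\delta\|u\|^2\ge N(1-\eta)^2\int(x^2+c\rho)|u|^2dx .
\end{equation}
Completing the square as in \eqref{sq}, we bound the terms containing
$\psi_0$ from below by $-\int V|\psi_1|^2dx$, where
\[
V(x)=\frac{\g^2}{4(1-\eta)^2(x^2+c\rho)} .
\]

Let $N\ge2$. We treat $\psi_N$ in the same way, using $\Theta$. The
remaining coupling terms are bounded, and so is $V$ on $|x|\ge1$. By
\eqref{osc},
\[
\ell_\a[\psi]+\delta\|\psi\|^2\ge q[\psi_1]+q[\widehat\psi_{N-1}]
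+\sum_{n=1}^{N-1}\bigl(\eta\|\psi_n'\|^2+\eta\|x\psi_n\|^2-C\|\psi_n\|^2\bigr),
\]
where $q[u]=(1-\eta)\|u'\|^2-\int_{|x|<1}V|u|^2dx$. The last sum has
index $O(1)$.

To estimate $\ind q$, cut the line at $\pm\sqrt\rho$ and $\pm1$, leaving
the ends free. The central interval contributes $O(1)$, since
$V\le C/\rho$. The two half-lines contribute nothing. On the other two
intervals we use \eqref{euler} with $\kappa=\g^2/(4(1-\eta)^3)$. The
total index is thus at most
\begin{equation}\label{up}
\frac2\pi\sqrt{\kappa-1/4}\,\log\frac1\rho+O(1).
\end{equation}

If $N=1$, we apply the Fourier image of \eqref{h0} to $\psi_1$. This
leaves the form
\[
(1-\eta)^2\bigl(\|\psi_1'\|^2+c\rho\|\psi_1\|^2\bigr)-\int V|\psi_1|^2dx .
\]
Its potential is non-negative for $|x|>C/\sqrt\rho$. Cutting at
$\pm\sqrt\rho$ and $\pm C/\sqrt\rho$, we get \eqref{up} again, now with
$\kappa=\g^2/(4(1-\eta)^4)$. Letting $\rho\to0$ and then $\eta\to0$ gives
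the upper bound for every $N$.

\emph{Lower bound.} Let $K$ be large. Put $B=1/K$ if $N\ge2$, and
$B=1/(K\sqrt\rho)$ if $N=1$. For a smooth $f$ supported in
$\{K\sqrt\rho<|x|<B\}$, let $Gf$ be the vector with
\[
\psi_0=\frac{\g f}{2\sqrt N\,x^2},\qquad\psi_1=f,
\]
and with all other components zero. The terms
$N\|x\psi_0\|^2-\g\sqrt N\re(\psi_1,\psi_0)$ add up to
$-\frac14\g^2\|f/x\|^2$. By the conditions on the support of $f$, each of
\[
N\beta\|\psi_0'\|^2,\qquad\delta\|\psi_0\|^2,\qquad
(N-t_1)\|xf\|^2,\qquad\delta\|f\|^2
\]
is at most $CK^{-2}(\|f'\|^2+\|f/x\|^2)$. So for large $K$ and small
$\rho$,
\begin{equation}\label{low}
\ell_\a[Gf]+\delta\|Gf\|^2\le(1+\eta)\|f'\|^2
-\Bigl(\frac{\g^2}4-\eta\Bigr)\|f/x\|^2 .
\end{equation}
For $N=1$, the lower bound follows from \eqref{low} and \eqref{euler},
applied on two intervals with $\log(B/A)=\log(1/\rho)+O(1)$.

For $N\ge2$ we use the vectors $Gf_1+\Theta Gf_2$ with
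$\int f_1=\int f_2=0$. There are no mixed terms if $N\ge4$. If $N=3$, the
only mixed term is $O(\|f_1\|\,\|f_2\|)$.

If $N=2$, the mixed terms in $h_1$ and in the norm obey the same bound,
because $f_1$ and $f_2$ are supported in $[-1,1]$. The other mixed terms
are bounded by $C\int|f_1\widehat f_2|x^{-2}dx$ and by a similar
expression with the roles of $f_1$ and $f_2$ exchanged. Since
$\int f_2=0$, we have $|\widehat f_2(x)|\le C|x|\,\|f_2\|$. So this
integral is at most $C\|f_1/x\|\,\|f_2\|$.

As $\|f_j\|\le K^{-1}\|f_j/x\|$, in all cases the mixed terms are at most
$\eta(\|f_1/x\|^2+\|f_2/x\|^2)$ for large $K$. We now apply \eqref{low}
to $f_1$ and $f_2$, and use \eqref{euler} on four intervals with
$\log(B/A)=\frac12\log(1/\rho)+O(1)$. The index is at least \eqref{up}
with $\kappa=(\g^2/4-2\eta)/(1+\eta)$. Letting $\rho\to0$ and then
$\eta\to0$ finishes the proof.
\end{proof}

Theorems \ref{main} and \ref{super} together prove \eqref{crit}.

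\section{Concluding remarks}

{\bf 6.1.} The value $\g=1$ is critical for two separate reasons. It
makes Hardy's inequality sharp in the components $n=1$ and $n=N-1$. It
also places $s=1/\g$ at the edge of the spectrum of the constant Jacobi
matrix that approximates $J$ away from its ends. The first fact produces
the infinite series of levels for $\g>1$. The second produces the growth
of $\CN(N,1)$ with $N$.

For fixed $n$ and $N\to\infty$ we have $b_n\to(1-1/n)^{-1/4}$. These
limits are twice the entries of the matrix studied in \cite{sol}, and the
right-hand side of \eqref{coul} is twice the eigenvalue count found
there. Each end of $J$ supplies one half. We also note that $\g<1$ is the
condition under which the mean-field analysis of \cite{g} places the
superradiant transition before the collapse.

\medskip
{\bf 6.2.} The criterion \eqref{crit} does not require the qubits to be
identical. Let the $k$-th qubit in \eqref{H} have frequency
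$\epsilon_k>0$ and coupling $g_k>0$. The collapse point is then
$2\sum g_k=\omega$. Put
\[
\theta_k=2g_k/\omega,\qquad
\g^2=\omega^{-2}\sum_{k=1}^N\epsilon_k^2/\theta_k .
\]
For identical qubits this is the previous $\g$.

\begin{prop}
At the collapse point, the number of eigenvalues of $H$ below $-\omega/2$
is finite if and only if $\g\le1$.
\end{prop}

\begin{proof}
Label the components of $\psi$ by the set $A$ of those $k$ for which
$\sigma^x_k=-1$, and put $t_A=\sum_{k\in A}\theta_k$. The diagonal blocks
of $\omega^{-1}H+\frac12$ are $t_Ap^2+(1-t_A)x^2$. The essential spectrum
is $[0,\infty)$, as in Lemma \ref{basic}(i). The terms of the form which
contain $\psi_\emptyset$ are
\begin{align*}
\|x\psi_\emptyset\|^2
+\re\Bigl(\psi_\emptyset,\sum_k\frac{\epsilon_k}\omega\psi_{\{k\}}\Bigr)
&\ge-\frac14\Bigl\|\sum_k\frac{\epsilon_k\psi_{\{k\}}}{\omega x}\Bigr\|^2\\
&\ge-\frac{\g^2}4\sum_k\theta_k\|\psi_{\{k\}}/x\|^2 ,
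\end{align*}
by the Cauchy--Schwarz inequality. The component $A=\{1,\dots,N\}$ is
treated in the same way after the Fourier transform.

Let $\g\le1$. Impose the conditions $\psi_{\{k\}}(0)=0$ and, if $N\ge2$,
their Fourier counterparts. For $N\le2$, Hardy's inequality makes the
form non-negative, as in Lemma \ref{ends}. For $N\ge3$, each remaining
diagonal form has discrete spectrum. Indeed, the substitution
$u=|x|^{1/2}v$ turns $\|u'\|^2-\frac14\|u/x\|^2+w^2\|xu\|^2$ into two
copies of the form of the radial planar oscillator. The remaining
coupling is bounded, so the index is finite.

Let $\g>1$. For a smooth $f$ supported in $(0,1)$, take
\[
\psi_{\{k\}}=\frac{\epsilon_kf}{\omega\theta_k},\qquad
\psi_\emptyset=-\frac{\g^2f}{2x^2},
\]
and let all other components be zero. The form is then at most
\[
\g^2\Bigl(\|f'\|^2-\frac{\g^2}4\|f/x\|^2\Bigr)+C\|xf\|^2 .
\]
By \eqref{euler}, applied on intervals close to the origin, this form has
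infinite index.
\end{proof}

\end{document}
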